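\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\GO}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathfrak{P}}

\begin{document}
\title{On special points in grand orbits of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

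\begin{abstract}
Let $f$ be any rational map of degree at least two over a number field. We prove that a correspondence between a modular curve and $\Pp^1$ sends only finitely many CM points, and only finitely many points of an isogeny class, into a grand orbit of $f$. The same holds for the union of the grand orbits of all points of bounded degree. For a CM point of discriminant $D$, every iterate has degree $\gg |D|^{1/4-\epsilon}$. We also prove Schmidt's dynamical analogue of Lang's conjecture for curves in $\Pp^1\times\Pp^1$, when exactly one of the two maps is exceptional.
\end{abstract}

\maketitle

\section{Introduction}
H. Schmidt \cite{schmidt} proposed grand orbits as the dynamical counterpart of subgroups of finite rank. Let $K$ be a number field and $f\in K(z)$ a rational map of degree $d\geq 2$. The \emph{grand orbit} of $a\in\Pp^1(\Qbar)$ is
\[
\GO_f(a):=\{x\in \Pp^1(\Qbar) \ :\ f^n(x)=f^m(a)\text{ for some } n,m\geq 0\}.
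\]
A forward orbit has bounded degree and a backward orbit has bounded height. In a grand orbit both can tend to infinity at once.

Call an irreducible curve in a product of two curves \emph{transversal} if it dominates both factors. Let $X\subset\Pp^1\times\Pp^1$ be a transversal curve over $\Qbar$, and regard the first factor as the $j$-line. Write $\CM$ for the set of singular moduli, and $\Sigma_E$ for the set of $j$-invariants of the curves isogenous to an elliptic curve $E/\Qbar$. Combining grand orbits with the two usual kinds of distinguished points on a modular curve leads to two questions:
\begin{enumerate}
\item Andr\'e--Oort for grand orbits: is $X\cap(\CM\times\GO_f(a))$ finite?
\item Andr\'e--Pink for grand orbits: is $X\cap(\Sigma_E\times\GO_f(a))$ finite?
\end{enumerate}
For subgroups of elliptic curves, the first was answered by Buium and Poonen \cite{bp}, and the second by Baldi \cite[Theorem 1.3]{baldi} and Dill \cite{dill}.

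\begin{thm}[Buium--Poonen, Baldi, Dill]\label{known}
Let $A/\Qbar$ be an elliptic curve, $\Gamma\leq A(\Qbar)$ a subgroup of finite rank, and $\Sigma$ either $\CM$ or $\Sigma_E$. A transversal curve in $\Pp^1\times A$ has only finitely many points in $\Sigma\times\Gamma$.
\end{thm}

The aim of this paper is to answer (1) and (2) for every rational map. We allow the base point of the orbit to vary. Define the \emph{eventual degree} of $x\in\Pp^1(\Qbar)$ by
\[
\delta_f(x):=\min_{n\geq 0}\,[K(f^n(x)):K].
\]
It is constant on grand orbits.

\begin{thm}\label{main}
Let $f\in K(z)$ have degree at least $2$, let $X\subset \Pp^1\times\Pp^1$ be a transversal curve over $\Qbar$, and let $\Sigma$ be either $\CM$ or $\Sigma_E$. For every $m\geq1$, there are only finitely many $(j,x)\in X(\Qbar)$ with $j\in\Sigma$ and $\delta_f(x)\leq m$.
\end{thm}

For singular moduli we obtain a polynomial lower bound.

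\begin{thm}\label{cm}
Let $f$ and $X$ be as in Theorem \ref{main}, and let $\epsilon>0$. There is $c>0$ such that, if $(j,x)\in X(\Qbar)$ and $j$ is a singular modulus of discriminant $D$, then
\[
[K(f^n(x)):K]\geq c\,|D|^{1/4-\epsilon}\qquad\text{for all } n\geq 0.
\]
\end{thm}

\begin{rmk}
Taking for $X$ the diagonal, we see that only finitely many elements of $\Sigma$ are mapped into $\Pp^1(K)$ by some iterate of $f$. Both theorems extend to any modular curve, by pushing the correspondence down to the $j$-line. The constant $c$ is ineffective, since we use Siegel's bound for class numbers.
\end{rmk}

\begin{proof}[Strategy of the proof]
If $\delta_f(x)$ is small, then a large part of the Galois orbit of $x$ lies in one fibre of an iterate $f^n$, with no control on $n$. We show that Galois orbits and such fibres are distributed in incompatible ways.
\begin{itemize}
\item At an inert prime $p$, the conjugates of a singular modulus lie in a small local field and crowd into the supersingular residue classes. For a suitable $p$, a fibre of $f^n$ has very few such points in each class.
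\item In a non-CM isogeny class, only finitely many primes can divide the relevant isogeny degrees. The Galois orbits then spread out modulo all large primes, and so the fields $K(x)$ have few small subfields.
\item For non-exceptional $f$, the theorems of Levin and Faltings place points with few small subfields in the backward orbit of a finite set. Their heights are then bounded, which cannot happen in an isogeny class.\qedhere
\end{itemize}
\end{proof}

Recall that a rational map is \emph{exceptional} if it is conjugate to $z^{\pm d}$, to plus or minus a Chebyshev polynomial, or to a Latt\`es map. The same tools prove a case of Schmidt's conjecture \cite[Conjecture 1]{schmidt} on products of grand orbits.

\begin{thm}\label{mixed}
Let $f,g\in\Qbar(z)$ have degree at least $2$, with $g$ exceptional and $f$ not exceptional. For all $a,b\in\Pp^1(\Qbar)$, a transversal curve in $\Pp^1\times\Pp^1$ over $\Qbar$ has only finitely many points in $\GO_g(b)\times\GO_f(a)$.
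\end{thm}

\subsection{Related work}
Schmidt \cite{schmidt} classified the curves with infinitely many points in $\GO_f(a)^2$ when $f$ is a polynomial and $a$ escapes to infinity at a finite place of good reduction prime to $d$. His proof uses the B\"ottcher coordinate at infinity, which has no counterpart for a general rational map. For rational maps, Ghioca, Nguyen and Ye \cite{gny} treated points of small canonical height. Pakovich \cite{pak} treated intersections of forward orbits, extending the work of Ghioca, Tucker and Zieve \cite{gtz}. For power maps, question (1) is related to the multiplicative relations among singular moduli studied by Pila and Tsimerman \cite{pt}.

We know of no earlier treatment of (1) and (2) for non-exceptional maps, nor of a place where they are stated as conjectures. The proofs of Theorem \ref{known} in \cite{bp,baldi} use the equidistribution of division points, and no such theorem is available for grand orbits. Nothing is claimed here about Schmidt's conjecture for two non-exceptional maps.

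Two of our tools have close precedents. The $p$-adic study of the fibres of $f^n$ is due to Bell, Matsuzawa and Satriano \cite{bms}; we need a bound that remains useful as $p$ varies. The passage from curves of small genus to families of holomorphic graphs is familiar from the theory of laminar currents, and was used in arithmetic dynamics by Ji and Xie \cite{jx}. For the $p$-adic distribution of CM points and Hecke orbits, see \cite{hmr}.

\subsection{Organisation of paper}
Section \ref{prelim} contains the results on fibres of iterates, inert primes and Hecke orbits that we need. Theorems \ref{cm} and \ref{main} are proved in Section \ref{results}, and Theorem \ref{mixed} in Section \ref{last}.

\section{Notations}
\begin{itemize}
\item Degrees and conjugates of algebraic points are taken over $K$, unless stated otherwise. Enlarging $K$ changes $\delta_f$ by a bounded factor, so we assume that all the given data are defined over $K$.
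\item We write $h$ for the absolute logarithmic Weil height, and $\hat h_f$ for the canonical height of $f$. Thus $\hat h_f-h$ is bounded and $\hat h_f\circ f=d\,\hat h_f$. On a transversal curve, the heights $h_1,h_2$ of the two coordinates satisfy $h_1\ll 1+h_2$ and $h_2\ll 1+h_1$.
\item We fix $\Qbar\subset\C$ and write $\mu_f$ for the measure of maximal entropy. It has no atoms, has continuous local potentials, and satisfies $f^*\mu_f=d\mu_f$. Its support is the Julia set $J_f$.
\item We write $Y_n\subset\Pp^1\times\Pp^1$ for the curve $f^n(u)=f^n(u')$, so that $Y_n\subset Y_{n+1}$.
\item We put $Q:=4^d$, and call a positive integer \emph{smooth} if it has no prime factor larger than $Q$. The \emph{smooth part} of an integer is its largest smooth divisor.
\end{itemize}

\section{Preliminaries}\label{prelim}
\subsection{Exceptional maps and symmetries of the Julia set}\label{exc}
Let $f$ be exceptional. Then there are a group $G$, equal to $\Gm$ or to an elliptic curve, an endomorphism $\alpha$ of $G$ of degree $d$, and a map $\pi:G\to\Pp^1$, all defined over $\Qbar$, with
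\[
\pi\circ\alpha=f\circ\pi .
\]
We write $G$ additively. The map $\pi$ is the quotient by a finite group of maps $\gamma\mapsto\zeta\gamma+\tau$, where $\zeta$ is an automorphism of $G$ and $\tau$ is a torsion point. The complement of its image is finite and totally invariant. See \cite{milnor}.

For the other maps we use the following case of \cite[Theorem 1]{levin}; see also \cite[Section 2.4]{gny}.

\begin{thm}[Levin]\label{levin}
Suppose that $f$ is not exceptional, and let $\Delta$ be a disc centred at a point of $J_f$. Consider a family of univalent maps $\sigma:\Delta\to\Pp^1(\C)$ with $\sigma^*\mu_f=\mu_f|_\Delta$. If the family is normal and has no constant limit, then it is finite.
\end{thm}

\begin{lem}\label{genus}
Suppose that $f$ is not exceptional. There is an integer $t$ such that, for all $n$, every irreducible component of $Y_n$ of geometric genus at most $1$ is contained in $Y_t$.
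\end{lem}
\begin{proof}
We show that there are finitely many such components in all. Fix five disjoint discs centred on $J_f$. Let $W$ be the normalisation of such a component. Its coordinates $u,u':W\to\Pp^1$ are non-constant, and $f^n\circ u=f^n\circ u'$ gives $u^*\mu_f=u'^*\mu_f$.

By Riemann--Hurwitz, the total ramification of $u$ is at most $2\deg u$. So it is at most $\frac25\deg u$ over one of the discs, say $\Delta$. A component of $u^{-1}(\Delta)$ of degree $k\geq2$ carries ramification at least $k-1\geq k/2$. These components therefore have total degree at most $\frac45\deg u$, and $u$ has a holomorphic section over $\Delta$. Composing it with $u'$, we obtain $\sigma:\Delta\to\Pp^1(\C)$ with $\sigma^*\mu_f=\mu_f|_\Delta$. The graph of $\sigma$ determines the component.

Suppose that there are infinitely many components. Then we get infinitely many distinct maps $\sigma_i$ on one disc $\Delta$. Since $\mu_f(\sigma_i(\Delta))\leq\mu_f(\Delta)<1$ and $\mu_f$ has no atoms, each $\sigma_i$ omits three points whose mutual distances are bounded below independently of $i$. By Montel's theorem we may assume that the $\sigma_i$ converge. The limit is not constant: otherwise $\sigma_i^*\mu_f$ would tend to $0$, because $\mu_f$ has continuous potentials. Choose a point of $J_f\cap\Delta$ which is not critical for the limit. On a small disc around it, all but finitely many $\sigma_i$ are univalent. This contradicts Theorem \ref{levin}.
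\end{proof}

\subsection{Fibres of iterates over a local field}
Let $F$ be a finite extension of $\Q_p$, with $p>Q$, over which $f$ is defined and has good reduction. Let $v$ be the valuation of $\overline F$ with $v(F^*)=\Z$. Write $\m$ and $\overline\m$ for the sets of elements of positive valuation in $F$ and $\overline F$, and $k_F$ for the residue field. Let $w$ be the smooth part of $\#k_F^*$. We identify each residue class of $\Pp^1(F)$ with $\m$, by a coordinate $z-c$ with $c\in\Oo_F$, or by $1/z$.

\begin{prop}\label{local}
\begin{enumerate}
\item Let $Z$ be a finite subset of a residue class of $\Pp^1(F)$ on which some iterate of $f$ is constant. Let $L\geq1$, and suppose that $v(z-z')\leq L$ for all distinct $z,z'\in Z$. Then
\[
\#Z\ll_d \big(w\log(L+2)\big)^Q .
\]
\item There is $t=t(f,F)$ such that $Y_n(F)\subset Y_t(F)$ for all $n$.
\end{enumerate}
\end{prop}

Part (2) is a local form of the cancellation theorem of \cite{bms}. In part (1) the implied constant depends only on $d$.

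We first consider a series $\phi\in\Oo_F[[z]]$ with $\phi(0)=0$ and Weierstrass degree $e$, where $2\leq e\leq Q$. It is a unit times $\prod_{i=1}^e(z-\rho_i)$, with $\rho_i\in\overline\m$ and $\rho_1=0$. Let $R$ be the set of valuations of the non-zero $\rho_i$, and for $s>0$ put
\[
\psi(s):=\sum_{i=1}^e\min(s,v(\rho_i)).
\]
The function $\psi$ is strictly increasing and $\psi(s)>s$. Moreover $\psi(s)\geq 2s$ whenever $s$ is at most some element of $R$. We need two facts, for non-zero $y,y'\in\m$ of the same valuation $s$.

\begin{itemize}
\item[(A)] Suppose that $s\notin R$, and let $\kappa\in[1,Q]$ be the number of $i$ with $v(\rho_i)>s$. Then $v(\phi(y))=\psi(s)$ and $\phi(y')/\phi(y)\equiv(y'/y)^\kappa$ modulo $\m$. If also $y'/y\equiv1$ modulo $\m$, then
\[
v\big(\phi(y')/\phi(y)-1\big)=v(y'/y-1).
\]
\item[(B)] If $\xi\in\overline\m$ and $v(\phi(y)-\xi)>\psi(s)+eL$, then $v(y/\beta-1)>L$ for one of the at most $e$ non-zero roots $\beta\in\overline\m$ of $\phi-\xi$.
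\end{itemize}

For (A), put $\theta=y'/y-1$. Then $(y'-\rho_i)/(y-\rho_i)=1+\theta y/(y-\rho_i)$. The quotient $y/(y-\rho_i)$ is congruent to $1$ for $\kappa$ indices, and to $0$ for the others. The unit contributes a factor in $1+\theta\m$. This gives the congruence. If $\theta\in\m$, the product lies in $1+\kappa\theta+\theta\overline\m$, and $p\nmid\kappa$.

For (B), the Gauss valuation of $\phi-\xi$ on the circle $v(z)=s$ equals $\sum_\beta\min(s,v(\beta))$, the sum being over all its roots. As $\phi(0)=0$, it also equals $\min(\psi(s),v(\xi))$. Hence $v(y-\beta)-\min(s,v(\beta))>L$ for some $\beta$. This forces $v(\beta)=s$, and the claim follows.

We call a finite family $(y_i)_{i\in I}$ in $\m$, with repetitions allowed, \emph{$(M,L)$-sparse} if for every $\xi\in\overline F^*$ at most $M$ indices satisfy $v(y_i/\xi-1)>L$.

\begin{lem}\label{sparse}
Let $M,L,s_0\geq1$, and let $(y_i)_{i\in I}$ be an $(M,L)$-sparse family with all $v(y_i)$ in $[s_0,s_0+L]$. Suppose that $\phi^n(y_i)$ is independent of $i$ for some $n$, and that at most $k$ elements of $R$ are $\geq s_0$. Then
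\[
\#I\ll_{Q,k}M\big(w\log(L+2)\big)^{k+1}.
\]
\end{lem}
\begin{proof}
Call $i$ regular if $v(\phi^t(y_i))\notin R$ for all $t\geq0$. For regular $i$ we have $v(\phi^n(y_i))=\psi^n(v(y_i))$, so these $y_i$ all have the same valuation. By (A), their ratios reduce to elements of smooth order in $k_F^*$, and two of them are equal if their ratio reduces to $1$. So there are at most $wM$ regular indices. If $k=0$, every index is regular. We proceed by induction on $k$.

For any other index, let $t$ be minimal such that $s:=v(\phi^t(y_i))$ lies in $R$. Then $\psi^t(v(y_i))=s$, and both $t$ and $s$ are determined by $v(y_i)$. The iterated preimages of an element of $R$ under $\psi$ at least halve at each step. Hence $v(y_i)$ takes at most $e(1+\log_2(1+L))$ values on these indices. We restrict to the indices giving one such value.

The family $y_i':=\phi^t(y_i)$ is $(wM,L)$-sparse. Indeed, consider the indices with $v(y'_i/\xi-1)>L$. By (A), the ratios of the corresponding $y_i$ take at most $w$ values modulo $\m$. Again by (A), two of them with ratio congruent to $1$ satisfy $v(y_i/y_{i'}-1)>L$.

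Now put $y_i'':=\phi(y_i')$, so that $v(y_i'')\geq\psi(s)$. If $v(y_i''/\xi-1)>eL$, then $v(y_i''-\xi)>\psi(s)+eL$. So by (B) the family $(y_i'')$ is $(ewM,eL)$-sparse. By (B) with $\xi=0$, all but at most $ewM$ of its members have valuation in $[\psi(s),\psi(s)+eL]$. At most $k-1$ elements of $R$ are $\geq\psi(s)$, so the induction hypothesis applies to these members. Adding up gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The map $f$ sends each residue class into a residue class. It does so by a series in $\Oo_F[[z]]$, whose Weierstrass degree is the ramification index of the reduction $\overline f$ at the corresponding point. As $p>d$, the map $\overline f$ is separable. By Riemann--Hurwitz, the product of its ramification indices at any distinct points is at most $2^{2d-2}\leq Q$.

Every point of $\Pp^1(k_F)$ is preperiodic. Let $\omega$ be the first iterate of $f$ sending the given residue class into a periodic one, and let $\phi$ be the first return map of the latter. Both have Weierstrass degree at most $Q$, and some iterate of $\phi$ is constant on $\omega(Z)$. If $\phi$ has Weierstrass degree $1$, it is injective and $\#Z\leq Q$. Otherwise $\phi(z)-z$ has Weierstrass degree $1$. Then $\phi$ has a fixed point in $\m$, which we move to $0$.

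Let $\xi\in\overline\m$. If $v(\omega(z)-\xi)>QL$, then $v(z-\beta)>L$ for one of the at most $Q$ roots $\beta$ of $\omega-\xi$. This happens for at most $Q$ elements of $Z$. Hence $(\omega(z))_{z\in Z}$ is $(Q,QL)$-sparse, and all but at most $Q$ of its members have valuation in $[1,QL]$. Lemma \ref{sparse}, with $k=Q-1$, gives (1).

For (2), take two points identified by an iterate of $f$. After a bounded number of steps they lie in periodic classes. These coincide, as $\overline f$ is injective on periodic points. We may assume that the return map $\phi$ is not injective, and normalise it as above. It increases valuations on $\m\setminus\{0\}$ by at least $1$. So after a bounded number of further steps, each point is zero or has valuation larger than every element of $R$. By (A), either both are zero, or they have the same valuation and their ratio reduces to an element killed by a power of $\kappa$. Here $\kappa$ no longer varies. After $\#k_F$ more steps the ratio reduces to $1$, and (A) shows that the points are then equal.
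\end{proof}

\subsection{Inert primes}
We shall apply Proposition \ref{local} at a small inert prime for which $w$ is small.

\begin{lem}\label{primes}
Fix integers $r,p_0\geq1$ and $0<\eta<1$. For every negative discriminant $D$ with $|D|$ large enough, there is a prime $p$ such that
\[
p_0<p\leq|D|^{1/4+\eta},\qquad \Big(\frac Dp\Big)=-1,
\]
and the smooth part of $p^r-1$ is at most $p^\eta$.
\end{lem}
\begin{proof}
Let $\mathcal E$ be the set of primes violating the last condition. If $p\in\mathcal E\cap(U,2U]$, then $p^r\equiv1$ modulo some smooth $k\in(U^\eta,QU^\eta]$. There are $O((\log U)^Q)$ such $k$, and at most $(2r)^Q$ solutions of the congruence modulo each. So $\mathcal E$ has $O(U^{1-\eta/2})$ elements up to $U$. After increasing $p_0$, we may assume that $\sum_{p\in\mathcal E,\,p>p_0}1/p\leq1/4$.

Put $q=|D|\prod_{p\leq p_0}p$ and $T=|D|^{1/4+\eta}$. Let $\chi$ be the character modulo $q$ induced by $(\frac D\cdot)$. Burgess's bound for real characters \cite{burgess}, combined with M\"obius inversion, gives $\sum_{n\leq T}\chi(n)\ll T^{1-c}$ for some $c>0$. Also, for every $U>0$ and $\epsilon>0$, the number of $n\leq U$ prime to $q$ is $U\varphi(q)/q+O_\epsilon(q^\epsilon)$. Decreasing $c$ if necessary, we get
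\[
\#\{n\leq T:\chi(n)=-1\}=\frac{\varphi(q)}{2q}\,T+O(T^{1-c}).
\]
Each such $n$ has a prime factor $p$ with $\chi(p)=-1$, and then $p>p_0$. If all these primes belonged to $\mathcal E$, the left hand side would be at most
\[
\frac{\varphi(q)}{4q}\,T+O(T^{1-\eta/3}).
\]
This is impossible for large $|D|$, since $\varphi(q)/q\gg1/\log\log q$.
\end{proof}

\subsection{Hecke orbits modulo large primes}
Let $V$ be $\A^1$, $\Gm$ or an elliptic curve over $K$, with its usual model away from finitely many primes.

\begin{defi}
A sequence $(y_i)$ in $V(\Qbar)$ is \emph{dispersed} if the following hold.
\begin{itemize}
\item[(a)] Outside a fixed finite set of primes, every $y_i$ is integral and $K(y_i)/K$ is unramified.
\item[(b)] For all $\beta\in V(\Qbar)$ and $\epsilon>0$ there are $i_0$ and $p_0$ with this property: if $i\geq i_0$ and $\PP$ is a prime of $\Qbar$ of residue characteristic $>p_0$, then the proportion of conjugates of $y_i$ congruent to $\beta$ modulo $\PP$ is less than $\epsilon$.
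\end{itemize}
A sequence of algebraic points $P_i$ \emph{has few subfields} if, for each $k$, only finitely many extensions of $K$ of degree $k$ are contained in some $K(P_i)$.
\end{defi}

\begin{lem}\label{subfields}
Let $W\to V$ be a dominant morphism of irreducible curves over $K$. If the image of a sequence $(P_i)$ in $W(\Qbar)$ is dispersed, then $(P_i)$ has few subfields.
\end{lem}
\begin{proof}
The morphism is finite \'etale over the complement of a non-empty finite set $\mathcal B\subset V(\Qbar)$. This remains true for integral models, away from finitely many primes. Fix $k$ and apply (b) to the points of $\mathcal B$, with $\epsilon=1/(k\,\#\mathcal B)$. Let $i$ and the residue characteristic of $\PP$ be large.

By (a), the inertia group of $\PP$ fixes the image in $V$ of every conjugate of $P_i$. By \'etaleness, it fixes the conjugate itself, unless that image is congruent to a point of $\mathcal B$. So it moves a proportion less than $1/k$ of the conjugates of $P_i$. It must then fix each of the $k$ embeddings of any subfield of $K(P_i)$ of degree $k$ over $K$. These subfields are therefore unramified outside a finite set independent of $i$, and Hermite's theorem concludes the proof.
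\end{proof}

Let $E/K$ be an elliptic curve without complex multiplication. Every element of $\Sigma_E$ is $j(E/C)$ for a unique finite cyclic subgroup $C\subset E(\Qbar)$, and it has the same field of definition as $C$. By Serre's theorem \cite{serre}, the image of $\Gal(\Qbar/K)$ in $\GL_2(\widehat\Z)$ is open, say of index $\iota$. So every Galois orbit of cyclic subgroups of order $N$ contains a proportion at least $1/\iota$ of all of them.

\begin{lem}\label{hecke}
Let $S$ be a finite set of primes. Let $C_i\subset E(\Qbar)$ be cyclic subgroups whose orders tend to infinity and have all their prime factors in $S$. Then the sequence $j(E/C_i)$ is dispersed in $\A^1$.
\end{lem}
\begin{proof}
Condition (a) holds away from $S$ and the primes of bad reduction. For (b), choose $t$ with $6\iota(t+1)^2<\epsilon 2^t$. For $\ell\in S$, put
\[
\Psi_\ell(U,T):=\prod_{k=0}^t\Phi_{\ell^{2k}}(U,T)\in\Z[U,T],
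\]
where $\Phi_N$ is the modular polynomial of level $N$, taken monic in $T$. An elliptic curve in characteristic $0$ has at most $6(2k+1)$ endomorphisms of degree $\ell^{2k}$. Hence $\beta$ has multiplicity at most $6(t+1)^2$ as a root of $\Psi_\ell(\beta,T)$. The same holds modulo every $\PP$ of large enough residue characteristic.

For large $i$, the order $N$ of $C_i$ is divisible by $\ell^{t+1}$ for some $\ell\in S$. Group the cyclic subgroups $C$ of order $N$ according to the value of $\ell^tC$. Each group has $\ell^t$ members. If $C$ and $C'$ are in the same group, then $E/C$ and $E/C'$ are related by a cyclic isogeny of degree $\ell^{2k}$, with $k\leq t$. So the $j$-invariants attached to the group of $C$ are distinct roots of $\Psi_\ell(j(E/C),T)$.

If $j(E/C)\equiv\beta$ modulo $\PP$, it follows that at most $6(t+1)^2$ of them are congruent to $\beta$. The proportion of conjugates of $j(E/C_i)$ congruent to $\beta$ is thus at most $6\iota(t+1)^2\ell^{-t}<\epsilon$.
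\end{proof}

\section{Main results}\label{results}
In this section $X\subset\Pp^1\times\Pp^1$ is a transversal curve over $K$, and $B$ is a bound for the degrees of its two projections.

\subsection{Proof of Theorem \ref{cm}}
We may assume that $|D|$ is large. Fix $0<\eta<1$. Implied constants are independent of $D$, $n$ and $p$.

For a prime $p>2B[K:\Q]$, let $F_p\subset\Qbar_p$ be the compositum of all extensions of $\Q_p$ of degree at most $2B[K:\Q]$. These extensions are tame, so their number is bounded independently of $p$. Hence there is an integer $r$ divisible by all the degrees $[F_p:\Q_p]$.

Choose $p_0\geq\max(Q,2B[K:\Q])$ such that, at all primes of $K$ of residue characteristic $>p_0$, the map $f$ has good reduction and the reduction of $X$ contains no curve $\{\text{point}\}\times\Pp^1$. Let $p$ be given by Lemma \ref{primes}, put $F=F_p$, and embed $\Qbar$ in $\Qbar_p$. Since $\#k_F^*$ divides $p^r-1$, we have $w\leq p^\eta$.

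Let $Z_0$ be the set of conjugates of $x$ over $K(f^n(x))$. The map $f^n$ is constant on $Z_0$. The degree $[\Q(j):\Q]$ is the class number of $D$, which is $\gg|D|^{1/2-\eta}$ by Siegel's theorem. As $[K(j):K]\leq B[K(x):K]$, we obtain
\begin{equation}\label{lower}
\#Z_0=\frac{[K(x):K]}{[K(f^n(x)):K]}\gg\frac{|D|^{1/2-\eta}}{[K(f^n(x)):K]} .
\end{equation}

For each $x'\in Z_0$ there is a singular modulus $j'$ of discriminant $D$ with $(j',x')\in X$. The prime $p$ is inert in $\Q(\sqrt D)$ and does not divide $D$. So the ideal $(p)$ of $\Q(\sqrt D)$ splits completely in the ring class field, and $j'$ lies in the unramified quadratic extension of $\Q_p$. Therefore $Z_0\subset\Pp^1(F)$. By Deuring's theorem the reduction of $j'$ is supersingular, so it takes at most $p$ values. Hence $Z_0$ meets at most $Bp$ residue classes.

The conjugates of $j$ are algebraic integers of absolute value $O(e^{\pi\sqrt{|D|}})$. So the points of $Z_0$ have height $O(|D|^{1/2})$, and they have degree $O(|D|)$. By Liouville's inequality, two distinct points $z,z'$ of $Z_0$ in the same residue class satisfy $v(z-z')\leq L$, with $L\ll|D|^{3}$. Proposition \ref{local}(1) now gives
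\[
\#Z_0\ll p\,\big(p^\eta\log|D|\big)^Q\ll|D|^{(1/4+\eta)(1+Q\eta)+\eta}.
\]
Comparing with \eqref{lower} and taking $\eta$ small proves the theorem.\qed

\subsection{Points with few subfields}
The next proposition turns a condition on fields of definition into a condition on heights.

\begin{prop}\label{small}
Suppose that $f$ is not exceptional. Let $(x_i)$ be a sequence in $\Pp^1(\Qbar)$ with few subfields, such that $\delta_f(x_i)\leq m$ and $[K(x_i):K]\to\infty$. Then $\hat h_f(x_i)\to0$.
\end{prop}
\begin{proof}
Let $t$ be as in Lemma \ref{genus}. Let $F/K$ be a finite Galois extension containing all the subfields of the $K(x_i)$ of degree at most $md^{t+1}$ over $K$. The components of $Y_{t+1}$ not contained in $Y_t$ have genus at least $2$. By Faltings's theorem \cite{faltings}, the set $Y_{t+1}(F)\setminus Y_t(F)$ is finite. Let $\Omega$ be its projection to the first factor.

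Suppose that $x_i$ has degree $>md^t$. Along its forward orbit the degree does not increase, drops by a factor at most $d$ at each step, and is eventually at most $m$. So the orbit contains a point $u$ with
\[
md^t<[K(u):K]\leq md^{t+1}.
\]
All the conjugates of $u$ lie in $\Pp^1(F)$. Choose $n$ such that $f^n(u)$ has degree at most $m$. Then $u$ has more than $d^t$ conjugates over $K(f^n(u))$, while a fibre of $f^t$ has at most $d^t$ points. Hence one of these conjugates $u'$ satisfies $(u,u')\in Y_n\setminus Y_t$.

Some iterate of $(f,f)$ sends this pair into $Y_{t+1}(F)\setminus Y_t(F)$. So $f^{n_i}(x_i)\in\Omega$ for some $n_i$. The degrees of the $x_i$ tend to infinity, hence so do the $n_i$. Thus $\hat h_f(x_i)\ll d^{-n_i}$ tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Theorem \ref{cm} covers the case $\Sigma=\CM$, and with it the isogeny classes of CM curves. Let $E/K$ be without complex multiplication. Suppose that there are infinitely many distinct points $P_i=(j_i,x_i)$ of $X$ with $\delta_f(x_i)\leq m$ and $j_i=j(E/C_i)$, where $C_i$ is cyclic of order $N_i$. Then $N_i\to\infty$, and the degrees of $j_i$ and $x_i$ tend to infinity.

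The extension $K(P_i)/K$ is a tower of extensions of degree at most $\max(m,d,B)$. So no prime larger than this number divides the degree of its Galois closure. If $\ell\mid N_i$, then $K(j_i)$ contains the field of definition of $C_i[\ell]$. For large $\ell$, the Galois closure of that field has group $\PGL_2(\mathbb F_\ell)$, whose order is divisible by $\ell$. Hence the prime factors of the $N_i$ lie in a finite set $S$. By Lemma \ref{hecke}, the sequence $(j_i)$ is dispersed.

\emph{Suppose that $f$ is not exceptional.} By Lemma \ref{subfields}, the sequence $(P_i)$ has few subfields, and hence so does $(x_i)$. By Proposition \ref{small}, the heights $h(x_i)$ are bounded, and so are the $h(j_i)$. But Szpiro and Ullmo \cite{su} proved that $h(j(E/C))$ tends to infinity with the order of the cyclic subgroup $C$. This is a contradiction.

\emph{Suppose that $f$ is exceptional.} Take $G,\alpha,\pi$ as in Section \ref{exc}. After discarding finitely many terms, write $x_i=\pi(\gamma_i)$. Passing to a subsequence, we may assume that the $(j_i,\gamma_i)$ lie on one transversal curve in $\Pp^1\times G$, defined over $K$. For suitable $n_i$, the point $\alpha^{n_i}\gamma_i$ has degree at most $m\deg\pi$, and it is defined over $K(j_i,\gamma_i)$. By Lemma \ref{subfields}, these points are all defined over one number field $F\supset K$. Since $\alpha$ divides multiplication by $d$, every $\gamma_i$ has a non-zero multiple in $G(F)$.

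If $G$ is an elliptic curve, the $\gamma_i$ lie in a group of finite rank, by the Mordell--Weil theorem. This contradicts Theorem \ref{known}.

If $G=\Gm$, the $\gamma_i$ lie in the field $M$ generated over $F$ by all roots of all its elements. Then $[M(j_i):M]\leq B$. The extension $M/F$ is metabelian, so $\Gal(\Qbar/M)$ contains the second derived subgroup of $\Gal(\Qbar/F)$. By Serre's theorem, its image in $\prod_{\ell\in S}\GL_2(\Z_\ell)$ contains an open subgroup of $\prod_{\ell\in S}\SL_2(\Z_\ell)$. The latter group acts transitively on the cyclic subgroups of order $N_i$. Hence $[M(j_i):M]\to\infty$, which is again a contradiction.\qed

\section{Exceptional maps and Schmidt's conjecture}\label{last}
Schmidt's conjecture describes the curves with infinitely many points in a product of two grand orbits. Theorem \ref{mixed} says that, when exactly one of the maps is exceptional, only horizontal and vertical curves occur. For points of large degree we compare two limit measures, as in \cite{bp,gny}; Proposition \ref{small} supplies the small heights needed for this. For points of bounded degree we use a tower of curves of small genus, as in \cite{gtz,pak}.

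\begin{proof}[Proof of Theorem \ref{mixed}]
Take $G,\alpha,\pi$ as in Section \ref{exc} for the map $g$. We may assume that $b=\pi(\beta)$, since otherwise $\GO_g(b)$ is finite. Suppose that the theorem fails. Then a transversal curve $W\subset G\times\Pp^1$ contains infinitely many distinct points $P_i=(\gamma_i,x_i)$ with $x_i\in\GO_f(a)$ and
\begin{equation}\label{orbit}
\alpha^{n_i}\gamma_i=\zeta\alpha^{m_i}\beta+\tau .
\end{equation}
Passing to a subsequence, we may assume that the automorphism $\zeta$ and the torsion point $\tau$ do not depend on $i$. We take all the fixed data to be defined over $K$. By \eqref{orbit}, outside a finite set $S$ of primes, the $\gamma_i$ are integral points of $G$ and the $K(\gamma_i)/K$ are unramified. We may assume that the degrees of the $P_i$ either tend to infinity or are bounded.

\emph{Degrees tending to infinity.} The conjugates of $\gamma_i$ differ by points of order dividing a power of $\deg g$. So they remain distinct modulo every large prime, and $(\gamma_i)$ is dispersed. Lemma \ref{subfields} and Proposition \ref{small} give $\hat h_f(x_i)\to0$.

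Let $\hat h$ be the Weil or N\'eron--Tate height on $G$. Since the $h(x_i)$ are bounded, so are the numbers $\hat h(\gamma_i)=(\deg g)^{m_i-n_i}\hat h(\beta)$. Along a subsequence, either they tend to $0$, or $m_i-n_i$ is constant. In the second case \eqref{orbit} shows that $\gamma_i$ is constant modulo torsion. In both cases there is $\gamma_0$, which we may take in $G(K)$, with $\hat h(\gamma_i-\gamma_0)\to0$.

Let $\widetilde W$ be the smooth projective model of $W$, with coordinates $\gamma$ and $x$. Let $\nu$ be the Haar probability measure on the maximal compact subgroup $T$ of $G(\C)$. We apply the equidistribution theorem for small points \cite[Theorem 3.1]{yuan} on $\widetilde W$, to the pull-backs of the two canonical heights. The Galois orbits of the $P_i$ converge to both sides of the equality
\[
\frac{x^*\mu_f}{\deg x}=\frac{(\gamma-\gamma_0)^*\nu}{\deg\gamma}.
\]
Choose a point in the support of this measure at which $x$ and $\gamma$ are local isomorphisms. Near it, read the translations by small elements of $T$ in the coordinate $x$. They form an infinite normal family of univalent maps preserving $\mu_f$, with no constant limit. This contradicts Theorem \ref{levin}.

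\emph{Bounded degrees.} By Hermite's theorem, we may assume that all the $\gamma_i$ lie in $G(K)$. By Northcott's theorem, $\hat h_f(x_i)>\hat h_f(a)$ for large $i$. For such $i$ there are $k_i,n\geq0$ with $(x_i,f^{k_i}(a))\in Y_n$.

Fix a prime of good reduction for $f$, of residue characteristic $>Q$. The completion of $K$ at this prime has finitely many extensions of each degree, so all the $x_i$ lie in one local field. By Proposition \ref{local}(2), a fixed iterate of $f$ sends them into the forward orbit of $a$. Replacing $W$ by its image, we may assume that $x_i=f^{k_i}(a)$, with $k_i\to\infty$.

For every $n\geq0$, some component of $(\mathrm{id}\times f^n)^{-1}(W)$ contains infinitely many of the points $(\gamma_i,f^{k_i-n}(a))$. Let $W_n$ be its normalisation, which is finite over $G$, and let $u_n:W_n\to\Pp^1$ be the second coordinate. If $G$ is an elliptic curve, then $W_n$ has genus $1$, by Faltings's theorem. If $G=\Gm$, the $\gamma_i$ are $S$-units, and $W_n\cong\Gm$ over $\Qbar$ by Siegel's theorem on integral points. In both cases the natural map $W_n\to W_0$ is an isogeny, for suitable origins. Let $H_n$ be its kernel. Comparing degrees gives
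\[
\#H_n\cdot\deg u_0=d^n\deg u_n\geq d^n .
\]

For $\theta\in H_n$, the image of $z\mapsto(u_n(z),u_n(z+\theta))$ is dense in a component of $Y_n$ of genus at most $1$. By Lemma \ref{genus}, it lies in $Y_t$. So, for general $z$, the points $u_n(z+\theta)$ lie in one fibre of $f^t$. They are distinct, because $W_n$ maps birationally to its image in $G\times\Pp^1$ and the first coordinate is invariant under $H_n$. Hence $\#H_n\leq d^t$ for all $n$, a contradiction.
\end{proof}

\end{document}
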